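\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal M}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Optimal maximality of global solutions\\ in two-dimensional gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A two-dimensional metric with a Killing vector is described by one function
$N(q)$. We prove that the corresponding global solution can be extended with a
metric of class $C^{k,\alpha}$, $k+\alpha>0$, if and only if $N$ is of this
class up to a finite end of its interval. The zeroes and asymptotics of $N$ are
arbitrary, and the extension need not have any symmetry. The same criterion
holds for continuous metrics whenever $N$ has limits, finite or infinite, at
the finite ends.
\end{abstract}

A solution of a gravity model is global when it is not a part of a larger
space-time. The usual test asks that every geodesic be complete or end at a
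curvature singularity. This test excludes extensions with a $C^2$ metric, but
says nothing about rougher ones. The Kruskal--Szekeres space-time has no
extension even with a continuous metric \cite{Sb18}, whereas two-dimensional
big bang models do have such extensions \cite{GL}. To know in what sense a
solution is global, one must therefore find all the regularity classes in which
it cannot be extended.

For two-dimensional metrics with a Killing vector, global solutions are
obtained by gluing blocks \cite{Wa,KS}. Katanaev \cite{Ka1,Ka2} proved that the
resulting universal covering space passes the geodesic test when the conformal
factor has finitely many zeroes and singularities, all of power type. Bavard
and Mounoud \cite{BM} treated every smooth conformal factor and proved
maximality among smooth surfaces when the factor has no smooth continuation.
Mehidi \cite{Me} classified the smooth maximal simply connected surfaces with a
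complete Killing vector. Below $C^2$, the closest results concern the continuous
and the Lipschitz classes. Continuous extensions have been excluded at spacelike
singularities of warped products \cite{Sb18,Mo,Gu}, and their uniqueness in two
dimensions is studied in \cite{CS}. Sbierski excluded Lipschitz extensions of
cosmological models with particle horizons \cite{Sb22} and exhibited H\"older
extensions of the two-dimensional ones \cite{Sb24}. Optimal classes
$C^{k,\alpha}$ with $k\ge2$ were found for the McVittie horizon in \cite{Li}.
Here we give a necessary and sufficient condition in every class
$C^{k,\alpha}$ with $k+\alpha>0$, for an arbitrary conformal factor. The
essential cases are $k=0$ and $k=1$, where curvature cannot be used. To our
knowledge, the optimal H\"older exponent was unknown even for power
singularities.

Let $N$ be a function of class $C^l$, $2\le l\le\infty$, on a finite or
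infinite interval $(q_-,q_+)$. In Eddington--Finkelstein coordinates the metric
is
\begin{equation}\label{ef}
  ds^2=N(q)\,dv^2-2\,dv\,dq,\qquad v\in\mathbb R,\quad q_-<q<q_+ .
\end{equation}
Between two zeroes of $N$ it takes the form $|N|(d\tau^2-d\sigma^2)$ of a
conformal block, so $N$ is called the conformal factor. We assume nothing about
its zeroes or its behavior at $q_\pm$.

Gluing produces a simply connected surface $\M$ with a Lorentz metric $g$ of
class $C^l$, an area form $\ve$, a Killing vector $K\not\equiv0$ and a function
$q:\M\to(q_-,q_+)$. A null geodesic to which $K$ is tangent will be called a
horizon. We use only the following three properties, and call any such surface
that has them a \emph{global solution}.

\noindent 1) The flow $\phi_s$ of $K$ is defined for all $s\in\mathbb R$, and
\begin{equation}\label{dq}
  dq=\ve(K,\cdot),\qquad g(K,K)=N(q).
\end{equation}
2) On an inextendible null geodesic which is not a horizon, $q$ takes all
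values in $(q_-,q_+)$.

\noindent 3) Every inextendible horizon is complete.

The universal covering spaces of \cite{Ka1,Ka2} and the universal extensions of
\cite{BM} have these properties. In both constructions a null geodesic
transverse to $K$ crosses a full chart (\ref{ef}). A horizon at a multiple zero
of $N$ is complete by itself, and a horizon at a simple zero is completed
through a saddle point. Thus global solutions exist for every $N$ admitted in
\cite{Ka1} and for every smooth $N$.

We note two consequences of the definition. First, $\ve(K,L)=\pm g(K,L)$ for a
null vector $L$. Hence $q$ is an affine function along each null geodesic, and
it is constant exactly on horizons. Second, let $\gamma(q)$ be an inextendible
null geodesic which is not a horizon. Then $(v,q)\mapsto\phi_{\pm v}(\gamma(q))$,
with the appropriate sign, brings the metric to the form (\ref{ef}). This map is
injective. Otherwise an orbit of $K$ would be closed. It would bound a disc,
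because $\M$ is a plane, and it would be everywhere transverse to one null line
field, which is impossible by the Poincar\'e--Hopf theorem. We call this map the
\emph{chart built on} $\gamma$.

Let $k\ge0$ be an integer and $0\le\alpha\le1$, with $C^{k,0}=C^k$. A
$C^{k,\alpha}$ \emph{extension} of $\M$ is a $C^1$ isometric embedding of $\M$
onto a proper open subset of a connected Hausdorff surface $\widetilde\M$
without boundary, whose atlas is at least $C^{k+1,\alpha}$ and whose Lorentz
metric is locally $C^{k,\alpha}$. No symmetry, field equation or causality
condition is imposed on $\widetilde\M$. We identify $\M$ with its image and
denote both metrics by $g$.

\medskip\noindent
{\bf Theorem.} {\it Let $\M$ be a global solution with conformal factor
$N\in C^l(q_-,q_+)$.

{\rm(a)} Let $0<k+\alpha\le l$. Then $\M$ has a $C^{k,\alpha}$ extension if and
only if at least one of the ends $q_\pm$ is finite and $N$ is of class
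$C^{k,\alpha}$ up to this end.

{\rm(b)} If $\M$ has a continuous extension, then $N$ is bounded near a finite
end. If $N$ has a finite limit at a finite end, then $\M$ has a continuous
extension.}
\medskip

So criterion (a) also holds for $k=\alpha=0$ whenever $N$ has a limit, finite
or infinite, at each finite end. One question is left undecided: whether a
merely continuous extension exists when $N$ stays bounded at a finite end
without converging.

For power behavior the answer is complete. Let $N$ be smooth, and near a finite
end let $N=|q-q_\pm|^m\,n(q)$, where $n$ is smooth and nonzero up to the end.
Then $\M$ has a $C^{k,\alpha}$ extension exactly when one of its two ends allows
it according to the table
\begin{equation}\label{table}
\begin{array}{rll}
|q_\pm|=\infty:&\text{any }N,&\text{no class, not even }C^0,\\[2pt]
|q_\pm|<\infty:&m<0,&\text{no class, not even }C^0,\\
&m>0\text{ not an integer},&k+\alpha\le m,\\
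&m=0,1,2,\dots,&\text{all classes}.
\end{array}
\end{equation}
The curvature singularities of \cite{Ka1} thus fall into two groups. Those with
$m<0$ and those at infinite $q$ stop every continuous metric. Those with
$0<m<1$ or $1<m<2$ can be crossed, and the best regularity is exactly $m$.

The idea of the proof of (a) is that $K$ stays as regular as the metric up to
the boundary of $\M$, although no symmetry of $\widetilde\M$ is assumed. For
$C^2$ extensions this is a known tool \cite{DR}, which rests on the equation
expressing $\nabla\nabla K$ through the curvature. That equation is not
available here. Instead we estimate the flow of $K$ and recover $K$ from it by
the averaging device of Bochner and Montgomery \cite{BoM}. The bound on $N$ in
(b) is a two-dimensional form of the spacelike diameter argument of \cite{Sb18}.

We begin with the existence statements. Suppose that $q_+$ is finite and that
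$N$ is $C^{k,\alpha}$ up to $q_+$, the case $k=\alpha=0$ included. Continue $N$
beyond $q_+$ by its Taylor polynomial of order $k$. Glue the strip
$q_-<q<q_++1$ with the metric (\ref{ef}) to $\M$ along a chart built on some
null geodesic. The function $q$ is continuous on the resulting surface and
separates the new points, where $q\ge q_+$, from the points of $\M$. Hence the
surface is Hausdorff, and it is the required extension. The end $q_-$ is treated
in the same way.

For the converse statements, let an extension be given. Choose a boundary point
$p_0$ of $\M$ and a coordinate disc $D$ around it, with $\overline D$ inside a
chart. Norms and discs $B(x,r)$ below are Euclidean in this chart. Take
$o\in\M$ close to $p_0$, and let $B=B(o,\rho)$ be the largest open disc with
center $o$ contained in $\M$. Its boundary contains a point $p\notin\M$, and
$\rho\le|o-p_0|$ can be made as small as we please.

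At least one null direction at $p$ is transverse to $\partial B$. By Peano's
theorem there is a $C^1$ null curve $\gamma\subset B$ which tends to $p$ in this
direction. Null curves on a surface are geodesics, and $p\notin\M$, so $\gamma$
is an end of an inextendible null geodesic of $\M$.

The first lemma concerns isometries of H\"older metrics. Their interior
regularity is known: see \cite{CH} for the classical Riemannian theory and
\cite{Br} for the Lorentzian H\"older case. We need a uniform bound up to the
boundary of a disc, and we prove it directly by an iteration of Campanato type.

\medskip\noindent
{\bf Lemma 1.} {\it Let $g\in C^{0,\beta}(\overline D)$, $0<\beta\le1$. There is
a constant $C_0$, depending only on $g$ and $\beta$, with the following
property. If $U\subset D$ is an open disc and $\phi:U\to D$ is a $C^1$ map with
$\phi^*g=g$ and $|d\phi-1|\le1/2$, then
\begin{equation}\label{hol}
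  |d\phi(x)-d\phi(y)|\le C_0|x-y|^\beta,\qquad x,y\in U .
\end{equation}}

\noindent{\it Proof.} All implied constants depend only on $g$ and $\beta$. Let
$\delta(x)$ be the distance from $x$ to $\partial U$. Fix $x$ and
$0<r\le\delta(x)/4$, and regard $G=g(x)$ and $G'=g(\phi(x))$ as constant
quadratic forms. The map $\phi$ multiplies distances by factors between $1/2$
and $3/2$, and the image of $B(x,4r)$ contains $B(\phi(x),2r)$. For $y,z$ in the
closure of $B(x,r)$ put
\[
  a=G(y-z),\qquad a'=G'(\phi(y)-\phi(z)).
\]
Let $c(t)=\phi(z+t(y-z))$, $0\le t\le1$. Since $\phi$ is an isometry,
$|G'(\dot c)-a|\le\eta$, where $\eta=Cr^{2+\beta}$.

If $a>\eta$, then $\dot c$ stays in one of the two components of the set
$\{G'\ge a-\eta\}$. Each component is convex, so it contains the mean value
$\phi(y)-\phi(z)$ of $\dot c$. Thus $a'\ge a-\eta$. In two dimensions $-G'$ is
also a Lorentz form, so $a<-\eta$ implies $a'\le a+\eta$. The segment from
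$\phi(z)$ to $\phi(y)$ lies in $B(\phi(x),2r)$. The same reasoning therefore
applies to $\phi^{-1}$, and gives both implications with $a$ and $a'$
exchanged. The four implications together yield $|a-a'|\le2\eta$.

Put $\psi(\xi)=\phi(x+\xi)-\phi(x)$. Polarization gives
\[
  G'(\psi(\xi),\psi(\xi'))=G(\xi,\xi')+O(r^{2+\beta}),\qquad|\xi|,|\xi'|\le r .
\]
Let $e_1,e_2$ be the coordinate vectors, and let $A_r$ be the linear map which
agrees with $\psi$ at $re_1$ and $re_2$. Then $|A_r-1|\le1/\sqrt2$, so
$A_r^{-1}$ is bounded. For $|\xi|\le r$, both $G'(\psi(\xi),A_re_i)$ and
$G'(A_r\xi,A_re_i)$ equal $G(\xi,e_i)+O(r^{1+\beta})$. Consequently
\[
  \psi(\xi)=A_r\xi+O(r^{1+\beta}).
\]
Taking $\xi=re_i/2$, we get $A_{r/2}-A_r=O(r^\beta)$. Since $A_r\to d\phi(x)$ as
$r\to0$, summation of a geometric series gives $A_r=d\phi(x)+O(r^\beta)$. Hence
\[
  \phi(x+\xi)=\phi(x)+d\phi(x)\xi+O(|\xi|^{1+\beta}),\qquad|\xi|\le\delta(x)/4 .
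\]
Comparing the expansions at $x$ and at $y$ on the disc $B(y,|x-y|)$, we obtain
(\ref{hol}) for $|x-y|\le\delta(x)/8$.

To remove this restriction, let $u$ and $R$ be the center and radius of $U$,
and put $x_\lambda=x+\lambda(u-x)$ for $0\le\lambda\le1$. Then
$\delta(x_\lambda)\ge\lambda R$, so the local estimate applies to the pair
$x_\lambda,x_{7\lambda/8}$. Iterating, we find
$d\phi(x_\lambda)-d\phi(x)=O((\lambda R)^\beta)$, and likewise for $y$. For
$\lambda=\min(1,8|x-y|/R)$ the local estimate also applies to the pair
$x_\lambda,y_\lambda$. Adding the three bounds proves (\ref{hol}).
\hfill$\square$
\medskip

Now let the extension be of class $C^{k,\alpha}$ with $k+\alpha>0$, and put
$\beta=\min(1,k+\alpha)$. Choose $o$ so close to $p_0$ that
$C_0\rho^\beta\le1/8$ and $B(o,3\rho)\subset D$. Call $T>0$ \emph{admissible} if
\begin{equation}\label{adm}
  |\phi_s(o)-o|\le\rho,\qquad|d\phi_s(o)-1|\le1/4\qquad\text{for }|s|\le T .
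\end{equation}
Every small $T$ is admissible. These conditions involve only the center of $B$,
but they control the flow on all of $B$.

\medskip\noindent
{\bf Lemma 2.} {\it Let $T$ be admissible and $|s|\le T$. Then
$\phi_s(B)\subset D$, and on $B$ the map $\phi_s$ satisfies $|d\phi_s-1|\le1/2$
and {\rm(\ref{hol})}. For $s\ne0$,
\begin{equation}\label{avg}
  K(x)=P_s(x)^{-1}\bigl(\phi_s(x)-x\bigr),\qquad
  P_s(x)=\int_0^sd\phi_t(x)\,dt .
\end{equation}
Moreover, $K\in C^{k,\alpha}(\overline B)$ and $q\in C^{k+1,\alpha}(\overline B)$.}

\medskip\noindent
{\it Proof.} Fix a smaller closed disc $B'\subset B$ with center $o$. Consider
the set of $s\in[-T,T]$ for which $\phi_s(B')\subset D$ and $|d\phi_s-1|<1/2$ on
$B'$. It is relatively open and contains $0$. For $s$ in this set, Lemma 1 and
(\ref{adm}) give the better bounds
\[
  |d\phi_s-1|\le\tfrac14+C_0\rho^\beta\le\tfrac38,\qquad
  |\phi_s(x)-o|\le\tfrac52\rho,\qquad x\in B'.
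\]
These bounds pass to limits in $s$, so the set is also closed. It is therefore
all of $[-T,T]$. Letting $B'$ exhaust $B$ proves the first assertion. In
particular, $\phi_s$ and $d\phi_s$ extend continuously to $\overline B$.

If $k\ge1$, then $d\phi_s$ is Lipschitz. Differentiating $\phi_s^*g=g$ gives,
almost everywhere,
\[
  \partial_a\partial_b\phi_s^c=\Gamma^e_{ab}\,\partial_e\phi_s^c
  -\Gamma^c_{ef}(\phi_s)\,\partial_a\phi_s^e\,\partial_b\phi_s^f .
\]
The right side is continuous, so the equation holds everywhere. By induction,
the $\phi_s$ are bounded in $C^{k+1,\alpha}(\overline B)$, and their highest
derivatives have a modulus of continuity independent of $s$. For $k=0$ this is
already contained in (\ref{hol}). Hence $P_s\in C^{k,\alpha}(\overline B)$.

Finally, $\partial_t\phi_t(x)=d\phi_t(x)K(x)$, and integration gives
$\phi_s(x)-x=P_s(x)K(x)$. Since $|P_s/s-1|\le1/2$, the matrix $P_s$ has a
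bounded inverse. This proves (\ref{avg}) and the regularity of $K$. The
regularity of $q$ follows from (\ref{dq}). \hfill$\square$
\medskip

We next show that $K(p)\ne0$. Suppose that $K(p)=0$, and move the origin to
$p$. Let $T$ be admissible and $|s|\le T$. By (\ref{avg}), $\phi_s(p)=p$. The
matrices $\Lambda_s=d\phi_s(p)$ preserve $g(p)$, and by (\ref{hol}) they depend
continuously on $s$.

If $x$ lies on the radius from $p$ to $o$, then $|\phi_t(x)-x|\le|x|/2$ for
$|t|\le T$, so $\phi_t(x)\in B$. Applying the chain rule to
$\phi_s\circ\phi_t$ at $x$ and letting $x\to p$, we get
$\Lambda_{s+t}=\Lambda_s\Lambda_t$ whenever $|s|,|t|,|s+t|\le T$. Choose linear
coordinates $X,Y$ with $g(p)=2\,dX\,dY$ and $\ve(p)=dX\wedge dY$. Then
\[
  \Lambda_s=\operatorname{diag}(e^{\kappa s},e^{-\kappa s}),
\]
with a constant $\kappa$ that does not depend on $T$.

Suppose first that $\kappa=0$. Then $|d\phi_s(o)-1|\le C_0\rho^\beta\le1/8$ and
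$|\phi_s(o)-o|\le\rho/2$ for $|s|\le T$. These bounds are strictly better than
(\ref{adm}), so by continuity every $T$ is admissible. Formula (\ref{avg}) now
gives $|K|\le2\rho/s$ on $B$ for all $s>0$. Thus $K$ vanishes on an open set,
which is impossible for a nontrivial Killing vector.

Suppose now that $\kappa\ne0$. From (\ref{avg}) and (\ref{dq}) we obtain, in $B$,
\begin{equation}\label{sad}
\begin{gathered}
  K=\kappa(X\partial_X-Y\partial_Y)+o(|x|),\\
  q-q(p)=\kappa XY+o(|x|^2),\qquad N(q)=-2\kappa^2XY+o(|x|^2).
\end{gathered}
\end{equation}
The directions pointing from $p$ into $B$ fill an open half-plane, which
contains a null direction. So $XY$ takes both signs on them. Therefore $q(p)$ is
an interior point of $(q_-,q_+)$, and at this point $N=0$ and $N'=-2\kappa$. By
property 2, $\gamma$ is a horizon, and $q=q(p)$ along it.

Put $\lambda=\kappa$ if $\gamma$ is tangent to the $X$ axis at $p$, and
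$\lambda=-\kappa$ if it is tangent to the $Y$ axis. By (\ref{dq}), along $\gamma$
we have $\operatorname{grad}q=K$ in the first case and
$\operatorname{grad}q=-K$ in the second. The Killing equation then gives
\[
  \nabla_KK=-\tfrac12N'\operatorname{grad}q=\lambda K\qquad\text{on }\gamma ,
\]
so $e^{\lambda s}$ is an affine parameter on $\gamma$, where $s$ is the
parameter of the flow. On the other hand, (\ref{sad}) shows that
$K=\lambda x+o(|x|)$ on $\gamma$. Hence $p$ is approached as
$\lambda s\to-\infty$, that is, at a finite value of the affine parameter. This
contradicts property 3.

Thus $K(p)\ne0$. If $\gamma$ were a horizon, an orbit of $K$ would run along it
and reach $p$ in finite time, contrary to property 1. By property 2, the finite
number $q(p)$ is therefore one of the ends $q_\pm$. Since $dq(p)\ne0$, there is
a short straight segment from $p$ into $B$ on which $q$ is a coordinate of class
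$C^{k+1,\alpha}$, up to and including $p$. On this segment $N(q)=g(K,K)$ is of
class $C^{k,\alpha}$ by Lemma 2. Hence $N$ is $C^{k,\alpha}$ up to the end
$q(p)$, and part (a) is proved.

For a merely continuous metric the series in Lemma 1 need not converge, and we
use topology instead. Take coordinates $X,Y$ centered at $p$ such that
$g(p)=2\,dX\,dY$ and $\gamma$ arrives at $p$ tangent to the $X$ axis from $X<0$.
Let $Q=[-h,h]^2$ be so small that $\gamma$ is defined for $-h/2\le X<0$, and
that in $Q$ the two null directions have slopes at most $1/10$ with respect to
the two axes. We call the two null families horizontal and vertical. A half of
an inextendible null geodesic of $\M$ will be called \emph{trapped} if it lies
entirely in $Q$.

\medskip\noindent
{\bf Lemma 3.} {\it There is a $C^1$ arc $\Sigma\subset\M\cap Q$, transverse to
one null family, such that all geodesics of this family issued from $\Sigma$ to
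one side of it are trapped.}

\medskip\noindent
{\it Proof.} Suppose that there is no such arc. Take a segment $I\subset\M$ on
the line $X=-h/2$, centered on $\gamma$ and of length at most $h/10$. A
horizontal geodesic issued from $I$ to the right satisfies $|Y|\le h/5$ as long
as $X\le h/2$. So it either reaches $X=h/2$ within $\M$ or is trapped. By our
assumption, some geodesics $\gamma_+$ and $\gamma_-$, starting above and below
$\gamma$, reach $X=h/2$. Geodesics of one family do not cross in $\M$, and
$p\notin\M$. Hence $\gamma_+$ and $\gamma_-$ are disjoint, and $p$ lies strictly
between them.

Now issue vertical geodesics upward from the part of $\gamma_-$ where
$h/5\le X\le3h/10$. Until they meet $\gamma_+$ they stay in $0<X<h/2$, and those
which never meet it are trapped. So one of them meets $\gamma_+$. Together with
parts of $I$, $\gamma_+$ and $\gamma_-$, it forms a Jordan curve in $\M\cap Q$
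which surrounds $p$.

This curve bounds a closed disc in the plane $\M$. It also bounds a closed disc
in $Q$, which contains $p$. The interiors of the two discs are components of the
complement of the curve in $\widetilde\M$, and they are different because
$p\notin\M$. The union of the discs is therefore a sphere, and it is open and
closed in $\widetilde\M$. But a sphere carries no continuous Lorentz metric.
\hfill$\square$
\medskip

Suppose that all the trapped geodesics issued from interior points of $\Sigma$
are horizons. The zeroes of $K$ are isolated, so we can choose an interior point
of $\Sigma$ where $K\ne0$. The other null geodesic through this point is not a
horizon, and we take the chart built on it. Near the chosen point $\Sigma$ is
transverse to $K$, so $q$ sweeps an interval $J$ along it, and $N=0$ on $J$. The
trapped horizons are tangent to $K$, and therefore contain half-lines
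$q=\mathrm{const}$. Thus $Q$ contains a half-strip $q\in J$, $\pm v\ge v_1$. The
area element of (\ref{ef}) is $dv\,dq$, so this half-strip has infinite area.
This is impossible, because $Q$ has finite area.

Hence some trapped geodesic issued from an interior point of $\Sigma$ is not a
horizon. Say $q\to q_+$ along it, the other case being the same. In the chart
built on it, the neighboring trapped geodesics are lines $v=\mathrm{const}$, and
$v$ is a coordinate along $\Sigma$. So $Q$ contains a half-strip
\[
  |v|\le v_0,\qquad q_0\le q<q_+ .
\]
Its area $2v_0(q_+-q_0)$ is finite, and therefore $q_+<\infty$.

Fix $q\ge q_0$ with $N(q)\ne0$, and let $c(v)$, $|v|\le v_0$, be the
corresponding segment of an orbit of $K$. Its tangent vector is never null, so
it stays in one of the four sectors between the null directions. Then one of the
four functions $\pm X\pm Y$ increases along $c$ at a rate at least a fixed
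multiple of $|\dot c|$. The Euclidean length of $c$ is thus bounded
independently of $q$. Since $|N(q)|=|g(\dot c,\dot c)|\le C|\dot c|^2$,
integration over $v$ bounds $2v_0|N(q)|^{1/2}$ independently of $q$. This proves
part (b) and completes the proof of the theorem.

The necessity of the condition in (a) also holds for every factor space of $\M$
by a group of isometries acting freely and properly discontinuously. Indeed, the
disc $B$ lifts to $\M$, and one defines $\phi_s$ on $B$ by lifting, applying the
flow and projecting. The proof is unchanged, because two such maps were composed
only along pieces of orbits that stay in $B$.

As a first illustration take the Schwarzschild factor $N=1-2M/q$ with $M>0$. On
each of the intervals $q>0$ and $q<0$, one end is infinite and the other is a
pole. By (\ref{table}), neither the Kruskal--Szekeres surface nor the naked
singularity has a continuous extension. The same holds after adding the terms
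$e^2/q^2$ and $-\Lambda q^2/3$, whatever the number and degeneracy of the
horizons.

As a second illustration take the big bang metric
\[
  ds^2=dt^2-t^{2\nu}dx^2,\qquad t>0,\quad0<\nu<1 .
\]
It is a global solution with $q=t^{1+\nu}/(1+\nu)$ and $N=-t^{2\nu}$, so
$m=2\nu/(1+\nu)$. It was known to have a $C^{0,m}$ extension \cite{GL,Sb24} and
no Lipschitz extension \cite{Sb22}. The theorem closes the gap between these
results: there is no $C^{0,\alpha}$ extension for any $\alpha>m$. For $\nu=1/2$
the optimal exponent is $2/3$.

The last examples, all on $q>0$, are not of power type. For $N=\log q$ there is
no continuous extension. For $N=q\log q$ there are extensions with every
H\"older exponent $\alpha<1$, but there is no Lipschitz one. For
$N=q^2\sin(1/q)$, where infinitely many horizons accumulate at $q=0$, there is a
Lipschitz extension but none of class $C^1$.

\end{document}
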